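\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\indmatch}{\nu_{\mathrm{ind}}}
\newcommand{\mmmatch}{\nu_{\mathrm{min}}}

\begin{document}

\title[A doubly logarithmic collage bound]{A doubly logarithmic collage bound on the regularity of square-free monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\`a and Woodroofe proved that the edge ideal $I\subseteq R$ of a $d$-uniform hypergraph with a 2-collage of size $c$ satisfies $\reg(R/I)\le (d-1)c$. We show that the regularity lies between $\mu$ and $C_d\,\mu\log_2\log_2(4+c/\mu)$, where $\mu$ is the size of a largest matching minor and $C_d$ depends only on the largest size $d$ of an edge. For a graph, $\mu$ is the induced matching number. In particular, a quadratic square-free monomial ideal in $n$ variables with linear first syzygies has regularity $O(\log\log n)$. This improves the logarithmic bound of Dao, Huneke and Schweig, and extends a doubly logarithmic bound of Constantinescu, Kahle and Varbaro beyond the Cohen--Macaulay case.
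\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, and put $R=k[x_1,\dots,x_n]$. Every proper square-free monomial ideal $I\subseteq R$ is the edge ideal of a simple hypergraph $\HH$, and one would like to estimate the Castelnuovo--Mumford regularity of $R/I$ from the combinatorics of $\HH$. The standard lower bounds come from induced matchings, and the standard upper bounds from maximal matchings and their relatives. The two can be very far apart. We show here that, for edges of bounded size, the regularity always lies close to a lower bound of the first kind.

For a graph $G$, write $\indmatch(G)$ for the induced matching number and $\mmmatch(G)$ for the smallest size of a maximal matching. Then
\begin{equation}\label{eq:classical}
\indmatch(G)\le\reg(R/I(G))\le\mmmatch(G);
\end{equation}
see \cite{HVT,Wo}. H\`a and Woodroofe extended the upper bound to hypergraphs. They call a set of edges a \emph{2-collage} if every edge of $\HH$ has at most one vertex outside some member of the set.

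\begin{thm}[{\cite[Theorem 1.2]{HW}}]\label{thm:HW}
If $\{E_1,\dots,E_c\}$ is a 2-collage in a simple hypergraph with edge ideal $I\subseteq R$, then $\reg(R/I)\le\sum_{i=1}^c(|E_i|-1)$.
\end{thm}

The circuit cover bound of B\i y\i ko\u{g}lu and Civan \cite[Theorem 10]{BC} refines Theorem~\ref{thm:HW}. Other upper bounds for hypergraphs appear in \cite{DS,KM,LM}, and \eqref{eq:classical} is refined in \cite{SY}.

Our bound involves the \emph{minor-matching number} $\mu(\HH)$, studied by Yolov \cite{Yo}. This is the largest $m$ such that deleting and contracting vertices can turn $\HH$ into $m$ disjoint edges of size two. For a graph it equals $\indmatch$. Throughout the paper we write
\[
\lambda(x)=\log_2\log_2(4+x),
\]
so that $\lambda$ is increasing and $\lambda(0)=1$. Our main result is:

\begin{thm}\label{thm:main}
Let $\HH$ be a simple hypergraph with edge ideal $I\subseteq R$, whose largest edge has size $d\ge2$. Suppose that $\HH$ has a 2-collage of size $c$, and let $\mu=\mu(\HH)$. Then
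\[
\mu\ \le\ \reg(R/I)\ \le\ C_d\,\mu\,\lambda(c/\mu),
\qquad\text{where } C_d=500\,d^{7/2}\,2^d .
\]
\end{thm}

The lower bound is standard, and is included for comparison. Since $\lambda(x)\le1+x$ and $\mu\le(d-1)c$, the upper bound never exceeds $(d-1)c$ by more than a factor depending on $d$. When $c/\mu$ is large, it replaces the linear dependence on $c$ in Theorem~\ref{thm:HW} with a doubly logarithmic one. We have not tried to optimize $C_d$. Theorem~\ref{thm:main} follows from the more general Theorem~\ref{thm:general}, which uses a slightly larger matching invariant and is polynomial in $d$. For graphs we obtain:

\begin{thm}\label{thm:graph}
Let $G$ be a graph with at least one edge, and with edge ideal $I\subseteq R$. Then
\[
\reg(R/I)\le 3000\,\indmatch(G)\,\lambda\!\left(\frac{\mmmatch(G)}{\indmatch(G)}\right).
\]
\end{thm}

For comparison, the bound $2\sqrt{n\,\indmatch(G)}$ for graphs on $n$ vertices is proved in \cite{BC}. A bound of order $\indmatch(G)\log n$ can be deduced from known counts of maximal independent sets, as we explain in Remark~\ref{rem:log}.

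The case $\indmatch(G)=1$ has received particular attention. It occurs exactly when $I$ has linear first syzygies, or equivalently when the independence complex of $G$ has no induced 4-cycle. Here Dao, Huneke and Schweig \cite{DHS} proved
\begin{equation}\label{eq:DHS}
\reg(R/I)\le\log_{5/2}\frac{n-1}{2}+2 .
\end{equation}
Constantinescu, Kahle and Varbaro \cite{CKV} gave a bound of order $\log\log n$ when the complex is Cohen--Macaulay or has nonzero top homology. We show that neither hypothesis is needed for a bound of this order.

\begin{thm}\label{thm:linear}
Let $n\ge2$, and let $I\subseteq k[x_1,\dots,x_n]$ be a quadratic square-free monomial ideal with linear first syzygies. Then
\[
\reg(R/I)\le19\log_2\log_2n+17 .
\]
The same number bounds the virtual cohomological dimension of any hyperbolic right-angled Coxeter group with $n$ Coxeter generators.
\end{thm}

In Theorems \ref{thm:main} and \ref{thm:graph}, the linear dependence on the matching invariant is best possible, and the factor $\lambda$ cannot be replaced by a constant. We do not know whether $\log\log$ is the true order of growth of that factor; see Remark~\ref{rem:open}.

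\medskip
Section~\ref{sec:notation} fixes notation and recalls some facts about regularity. In Section~\ref{sec:facets}, we bound the number of maximal independent sets in terms of $\mu$ and the size of a collage, building on work of Alekseev and Yolov. The main step is in Section~\ref{sec:reg}. There a sampling argument shows that, at a cost of $O_d(\mu)$ in regularity, one can pass to a minor in which the relevant vertex set is smaller by a power. Iterating this proves Theorems \ref{thm:main} and \ref{thm:graph}. Section~\ref{sec:linear} contains the proof of Theorem~\ref{thm:linear} and a discussion of sharpness.

\section{Notation and terminology}\label{sec:notation}

\subsection{Hypergraphs and simplicial complexes}

A \emph{simple hypergraph} $\HH$ on a finite set $V$ is a family of nonempty, pairwise incomparable subsets of $V$, its \emph{edges}. Its edge ideal is generated by the monomials $\prod_{v\in E}x_v$, where $E$ runs over the edges.

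A \emph{complex} $\Delta$ on $V=V(\Delta)$ is a nonempty family of subsets of $V$ closed under taking subsets. We do not require singletons to be faces. Maximal faces are called \emph{facets}. The \emph{independence complex} $\Delta(\HH)$ is the complex whose minimal nonfaces are the edges of $\HH$, so its Stanley--Reisner ideal is the edge ideal of $\HH$. We say that $\Delta$ has \emph{rank at most $d$} if each minimal nonface has at most $d$ elements.

We write $\Delta[S]$ for the subcomplex induced on $S$, and $\del_\Delta v$ for $\Delta[V\setminus\{v\}]$. The link of a face $\sigma$ is $\link_\Delta\sigma=\{\tau\subseteq V\setminus\sigma:\tau\cup\sigma\in\Delta\}$.

\subsection{Minors and circuit covers}

A \emph{minor} of $\Delta$ is a complex $(\link_\Delta\sigma)[S]$, where $\sigma$ is a face and $S\subseteq V\setminus\sigma$. In hypergraph language, we contract $\sigma$ and delete the other vertices outside $S$. A minor of a minor is a minor. Each minimal nonface of $(\link_\Delta\sigma)[S]$ has the form $E\setminus\sigma$ for a minimal nonface $E$ of $\Delta$, so taking minors does not increase the rank.

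\begin{defn}
The \emph{minor-matching number} $\mu(\Delta)$ is the largest $m$ such that the minimal nonfaces of some minor of $\Delta$ are exactly $m$ pairwise disjoint sets of size two. We put $\mu(\HH)=\mu(\Delta(\HH))$.
\end{defn}

If $\HH$ has an edge of size at least two, then $\mu(\HH)\ge1$.

Following \cite{BC}, a set $U\subseteq V$ is a \emph{circuit cover} of $\Delta$ if $|E\setminus U|\le1$ for each minimal nonface $E$. The union of the edges of a 2-collage in $\HH$ is a circuit cover of $\Delta(\HH)$. If $U$ is a circuit cover of $\Delta$ and $\Gamma$ is a minor, then $U\cap V(\Gamma)$ is a circuit cover of $\Gamma$.

\subsection{Regularity}

We abbreviate $\reg(R/I_\Delta)$ to $\reg\Delta$. Homology is reduced and has coefficients in $k$. A complex is \emph{acyclic} if all its homology vanishes; note that $\tilde H_{-1}(\{\emptyset\})\ne0$. We use the following consequences of Hochster's formulas, for which see \cite[Section 2.3]{HW}.

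\begin{lem}\label{lem:hochster}
The number $\reg\Delta$ is the largest $r$ such that $\tilde H_{r-1}(\Delta[S])\ne0$ for some $S\subseteq V$. If $\Gamma$ is a minor of $\Delta$, then $\reg\Gamma\le\reg\Delta$.
\end{lem}

The independence complex of $m$ disjoint edges of size two is an $(m-1)$-sphere. Hence $\mu(\Delta)\le\reg\Delta$, which is the lower bound in Theorem~\ref{thm:main}.

Whenever $\{v\}$ is a face, there is an exact sequence
\begin{equation}\label{eq:MV}
\tilde H_i(\del_\Delta v)\longrightarrow\tilde H_i(\Delta)\longrightarrow\tilde H_{i-1}(\link_\Delta v).
\end{equation}
It gives the following weak form of the circuit cover bound of \cite{BC}.

\begin{lem}\label{lem:cover}
If $U$ is a circuit cover of $\Delta$, then $\reg\Delta\le|U|$.
\end{lem}

\begin{proof}
Discard the vertices that are not faces. If $U$ is now empty, then $\Delta$ is a simplex and has regularity $0$. Otherwise take $v\in U$. Applying \eqref{eq:MV} to induced subcomplexes gives $\reg\Delta\le\max\{\reg(\del_\Delta v),\reg(\link_\Delta v)+1\}$, and we conclude by induction on $|U|$.
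\end{proof}

\section{Facets and matching minors}\label{sec:facets}

Alekseev \cite{Al} showed that a graph has no more maximal independent sets than induced matchings. Yolov \cite{Yo} extended this to hypergraphs by means of semi-matchings. We need a version that depends on the size of a circuit cover rather than on the number of edges, so we go through the argument with some additional bookkeeping.

The next definition is a variant of Yolov's. A \emph{transversal} of disjoint pairs $P_1,\dots,P_t$ is a set consisting of exactly one element from each $P_i$.

\begin{defn}
A \emph{semi-matching of size $t$} in $\Delta$ consists of disjoint two-element sets $P_1,\dots,P_t\subseteq V$ and a set $X\subseteq V$ disjoint from all of them, such that:
\begin{enumerate}
\item[(S1)] $X\cup T\in\Delta$ for every transversal $T$;
\item[(S2)] for each $i$, there is a transversal $T$ with $X\cup T\cup P_i\notin\Delta$.
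\end{enumerate}
We write $\sm(\Delta)$ for the largest size of a semi-matching.
\end{defn}

A semi-matching of $(\link_\Delta\sigma)[S]$ becomes one of $\Delta$ when $\sigma$ is added to $X$. Thus $\sm$ does not increase on passing to a minor. The following lemma is essentially the Matching Theorem of \cite{Yo}.

\begin{lem}\label{lem:semi}
If $\Delta$ has rank at most $d$, where $d\ge2$, then $\sm(\Delta)\le d\,2^d\mu(\Delta)$. If $G$ is a graph, then $\sm(\Delta(G))=\indmatch(G)$.
\end{lem}

\begin{proof}
Take a semi-matching of size $t$. For each $i$, choose a minimal nonface $E_i$ inside the set given by (S2). By (S1), $E_i$ contains $P_i$. It meets at most $d-2$ other pairs, each in one vertex.

Independently for each pair, \emph{keep} it with probability $1/d$, and otherwise \emph{select} one of its two vertices uniformly at random. Call $P_i$ \emph{successful} if it is kept and all vertices of $E_i$ lying in other pairs are selected. This has probability at least
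\[
\frac1d\left(\frac{d-1}{2d}\right)^{d-2}\ge\frac{4}{e\,d\,2^d}>\frac1{d\,2^d}.
\]
Fix an outcome with at least $t/(d2^d)$ successful pairs. Let $S$ be their union, and let $\sigma$ consist of $X$ and the selected vertices. In $(\link_\Delta\sigma)[S]$, each successful pair is a nonface, and each transversal of the successful pairs is a face by (S1). So these pairs are exactly the minimal nonfaces, which proves the inequality.

For a graph we have $E_i=P_i$, and (S1) forces these edges to form an induced matching. Conversely, an induced matching is a semi-matching with $X=\emptyset$.
\end{proof}

Write $\binom{n}{\le a}=\sum_{j\le a}\binom nj$.

\begin{lem}\label{lem:count}
Let $\Delta$ be a complex on $n$ vertices of rank at most $d$, where $d\ge2$, and let $M\ge\sm(\Delta)$ be an integer. Then $\Delta$ has at most $d^M\binom{n}{\le dM}^3$ facets. If $d=2$ and $M=1$, it has at most $1+\binom n2$ facets.
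\end{lem}

\begin{proof}
Identify $V$ with $[n]=\{1,\dots,n\}$, and fix a facet $F$. We first associate a semi-matching to $F$, and then show that a small amount of data recovers $F$.

\smallskip
\emph{Construction.} We maintain pairwise disjoint sets $A$, $X$, and $P_i=\{v_i,w_i\}$ for $1\le i\le t$. They define a complex
\[
K=\{\tau\subseteq A:\ \tau\cup X\cup T\in\Delta\text{ for every transversal $T$ of }P_1,\dots,P_t\}.
\]
At all times, $X\subseteq F$ and $F\cap A$ is a facet of $K$. We begin with $A=[n]$, $X=\emptyset$ and $t=0$. While $A$ is nonempty, put $v=\max A$ and $D=(F\cap A)\setminus\{v\}$, and proceed as follows.

\emph{Case 1: $D$ is a facet of $\del_Kv$.} Remove $v$ from $A$. Note that, before the removal, $v\in F$ if and only if $D\cup\{v\}\in K$.

\emph{Case 2: $D\cup\{w\}\in K$ for some $w\in A\setminus(D\cup\{v\})$.} Here $w\notin F$. Since $F\cap A$ is a facet of $K$, we have $v\in F$ and $D\cup\{v,w\}\notin K$. So $\Delta$ has a minimal nonface $E\subseteq D\cup\{v,w\}\cup X\cup T$ for some transversal $T$. As both $D\cup\{v\}$ and $D\cup\{w\}$ lie in $K$, the set $E$ contains $v$ and $w$. Put $v_{t+1}=v$, $w_{t+1}=w$ and $E_{t+1}=E$, and increase $t$ by one. Remove $v,w$ from $A$, and move $E\cap D$ from $A$ to $X$. The set $D\setminus E$ is a face of the new complex $K$. It is a facet because $D\cup\{v\}$ was a facet of the old one.

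From now on $X$ and $t$ denote the final values. At the end $\emptyset\in K$, which is (S1), and the nonfaces $E_i$ give (S2). Hence $t\le M$ and $|X|\le(d-2)M$. Note that $v_1>\dots>v_t$, and that $v_i>w_i$. Put $Y=\{v_1,\dots,v_t\}$ and $Z=\{w_1,\dots,w_t\}$.

\smallskip
\emph{The semi-matching determines $F$.} We have $X\cup Y\subseteq F$ and $Z\cap F=\emptyset$. Any other vertex $v$ was removed in Case 1. At that moment the pairs present were those with $v_i>v$, and the union of $D$ with the current value of $X$ was $(F\cap[v-1])\cup X$. Thus $v\in F$ if and only if
\[
(F\cap[v-1])\cup X\cup\{v\}\cup T\in\Delta
\]
for every transversal $T$ of the pairs with $v_i>v$. This recovers $F$ one vertex at a time, in increasing order. If $d=2$ and $M=1$, then $X$ is empty and there is at most one pair, which proves the last assertion of the lemma.

\smallskip
\emph{Encoding the pairs.} Say that a minimal nonface $E$ \emph{blocks $w\in Z$ at $i$} if
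\[
E\subseteq X\cup\{v_i,\dots,v_t\}\cup\{w\}\cup T
\]
for some transversal $T$ of $P_1,\dots,P_{i-1}$. Such an $E$ also blocks $w$ at every later index. The nonface $E_i$ blocks $w_i$ at $i$. Moreover, every minimal nonface that blocks $w_i$ at $i$ contains $v_i$. Indeed, $D\cup\{w_i\}$ was in $K$ when $P_i$ was created, so $X\cup\{v_{i+1},\dots,v_t\}\cup\{w_i\}\cup T$ is a face for every $T$ as above.

For $w\in Z$, let $i(w)$ be the least index at which $w$ is blocked, and let $E(w)$ be the lexicographically first minimal nonface blocking it there. By the last paragraph, $i(w_i)\le i$ and $v_i\in E(w_i)$. Label $w_i$ with the position of its partner $v_i$ in $E(w_i)$, which is an element of $[d]$.

Suppose that we know $X$, $Y$, $Z$, the labels, and $P_1,\dots,P_{i-1}$. We can then find all $w\in Z$ with $i(w)\le i$, together with the sets $E(w)$, and so read off their partners. One of these vertices is $w_i$, so we have found $P_i$. Therefore $X$, $Y$, $Z$ and the labels determine $F$. Each of the three sets has at most $dM$ elements, and there are at most $d^M$ labelings.
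\end{proof}

We now replace the number of vertices by the size of a circuit cover.

\begin{prop}\label{prop:count}
Let $\Delta$ have rank at most $d$, where $d\ge2$, and let $M\ge\sm(\Delta)$ be a positive integer. If $\Delta$ has a circuit cover $U$ of size $n\ge dM$, then $\Delta$ has at most $\left(\frac{en}{dM}\right)^{5dM}$ facets.
\end{prop}

\begin{proof}
For a face $\tau\subseteq U$, put $W(\tau)=\{w\in V\setminus U:\tau\cup\{w\}\in\Delta\}$. Since $U$ is a circuit cover, $\tau\cup W(\tau)$ is a face. Hence every facet $F$ satisfies $F\setminus U=W(F\cap U)$. Choose $\tau\subseteq F\cap U$ minimal with $W(\tau)=F\setminus U$. We claim that $|\tau|\le(d-1)M$.

By minimality, for each $u\in\tau$ there is a vertex $w_u\in W(\tau\setminus\{u\})\setminus W(\tau)$. For any such vertex $w$, a minimal nonface inside $\tau\cup\{w\}$ contains $w$ and all $u$ with $w_u=w$. So there are at most $d-1$ such $u$. We can therefore find $\tau'\subseteq\tau$ with $|\tau'|\ge|\tau|/(d-1)$ on which $u\mapsto w_u$ is injective.

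Consider the pairs $\{u,w_u\}$ for $u\in\tau'$, with $X=\tau\setminus\tau'$. The transversal $\tau'$ gives (S2). If $X\cup T$ contained a minimal nonface for some transversal $T$, then that nonface would contain exactly one of the $w_u$, and so would lie in the face $(\tau\setminus\{u\})\cup\{w_u\}$. Thus (S1) holds too, so $|\tau'|\le M$ and the claim follows.

The facet $F$ is determined by $\tau$ and by $F\cap U$, which is a facet of the minor $(\link_\Delta W(\tau))[U]$. By Lemma~\ref{lem:count}, there are at most $d^M\binom{n}{\le dM}^4$ possibilities. Both $d^M$ and $\binom{n}{\le dM}$ are at most $\left(\frac{en}{dM}\right)^{dM}$.
\end{proof}

\begin{rem}\label{rem:log}
A count of facets immediately gives a singly logarithmic bound. Suppose that $\reg\Delta>0$, and pass to a minimal induced subcomplex of the same regularity. By \eqref{eq:MV}, every vertex link there has regularity at least $\reg\Delta-1$. Any minimal nonface has a vertex lying in at most a fraction $1-1/d$ of the facets. By induction, a complex with $Q$ facets has regularity at most $d\ln Q$. Together with \cite{Al,Yo}, this gives $\reg\Delta=O_d(\mu\log|V|)$. To do better, we need to gain more than a constant factor each time we take a link.
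\end{rem}

\section{Regularity and collages}\label{sec:reg}

A complex that is not acyclic is not a cone, so its facets have empty intersection. We begin by showing that $d$ facets suffice.

\begin{lem}\label{lem:empty}
Let $\Delta$ have rank at most $d$, where $d\ge1$. If $\Delta$ is not acyclic, then it has facets $F_1,\dots,F_d$, not necessarily distinct, with $F_1\cap\dots\cap F_d=\emptyset$.
\end{lem}

\begin{proof}
We use induction on $d$. If $d=1$, then $\Delta$ is a simplex that is not acyclic, so $\Delta=\{\emptyset\}$.

Let $d\ge2$, and fix a facet $B$. For each face $\sigma$ disjoint from $B$, put $\Phi_\sigma=(\link_\Delta\sigma)[B]$. Filter the augmented chain complex of $\Delta$ by the number of vertices outside $B$. The successive quotients are direct sums of shifts of the augmented chain complexes of the $\Phi_\sigma$. Hence some $\Phi_\sigma$ is not acyclic.

A minimal nonface of $\Phi_\sigma$ has the form $E\cap B$, where $E\subseteq\sigma\cup B$ is a minimal nonface of $\Delta$. Since $B$ is a face, $E\not\subseteq B$. Thus $\Phi_\sigma$ has rank at most $d-1$, and by induction it has facets $\beta_1,\dots,\beta_{d-1}$ with empty intersection. Extend each $\sigma\cup\beta_i$ to a facet $F_i$ of $\Delta$. Then $F_i\cap B$ is a face of $\Phi_\sigma$ containing $\beta_i$, so it equals $\beta_i$. We finish by taking $F_d=B$.
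\end{proof}

The following proposition is the main step. We set aside a random sample of vertices, which is never deleted. By Lemma~\ref{lem:empty}, a face whose link has homology in the presence of the sample lies in an intersection of $d$ facets that misses the sample. Such intersections are small, and there are few of them.

\begin{prop}\label{prop:shrink}
Let $\Delta$ have rank at most $d$, and suppose that at most $N$ sets are intersections of $d$ facets of $\Delta$ (repetitions allowed). Let $U\subseteq V$ have $n$ elements, and let $J,s$ be positive integers with
\begin{equation}\label{eq:hyp}
N\left(\frac{Jn}{e\,s^2}\right)^J<1 .
\end{equation}
Then $\Delta$ has a minor $\Gamma$ with $|V(\Gamma)\cap U|\le2s$ and $\reg\Delta\le\reg\Gamma+J-1$.
\end{prop}

\begin{proof}
Put $r=\reg\Delta$. Each facet of an induced subcomplex is the restriction of a facet of $\Delta$, so the hypotheses pass to induced subcomplexes (with $U$ restricted). By Lemma~\ref{lem:hochster}, we may therefore assume that $\tilde H_{r-1}(\Delta)\ne0$. We may also assume that $n>2s$. Let $\mathcal C$ be the family of intersections of $d$ facets.

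Draw $s$ elements of $U$ independently and uniformly, and let $S$ be the set drawn. A set $C$ with $|C\cap U|=a$ misses $S$ with probability at most $e^{-sa/n}$. The function $a\mapsto(a/s)^Je^{-sa/n}$ on $a\ge0$ is largest at $a=Jn/s$, where its value is $(Jn/(es^2))^J$. By \eqref{eq:hyp} and linearity of expectation, we can fix $S\subseteq U$ with $|S|\le s$ and
\begin{equation}\label{eq:sample}
\sum_{C\in\mathcal C,\ C\cap S=\emptyset}\left(\frac{|C\cap U|}{s}\right)^J<1 .
\end{equation}

For a face $\sigma\subseteq U\setminus S$ and a set $T\subseteq U\setminus(S\cup\sigma)$, define the minor
\[
\Delta(\sigma,T)=(\link_\Delta\sigma)\big[(V\setminus U)\cup S\cup T\big].
\]
Call $\sigma$ \emph{good} if $\tilde H_{r-|\sigma|-1}(\Delta(\sigma,T))\ne0$ for some $T$. For each good $\sigma$, fix an inclusion-minimal such set $T_\sigma$. The empty face is good, since $\Delta(\emptyset,U\setminus S)=\Delta$. Good faces have two properties.

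\smallskip
(a) \emph{If $\sigma$ is good and $v\in T_\sigma$, then $\sigma\cup\{v\}$ is good.} By minimality, deleting $v$ from $\Delta(\sigma,T_\sigma)$ leaves no homology in degree $r-|\sigma|-1$. In particular, $\{v\}$ is a face of $\Delta(\sigma,T_\sigma)$. By \eqref{eq:MV}, its link $\Delta(\sigma\cup\{v\},T_\sigma\setminus\{v\})$ has nonzero homology in degree $r-|\sigma|-2$.

\smallskip
(b) \emph{Each good $\sigma$ lies in some $C\in\mathcal C$ with $C\cap S=\emptyset$.} By Lemma~\ref{lem:empty}, the complex $\Delta(\sigma,T_\sigma)$ has facets $\beta_1,\dots,\beta_d$ with empty intersection. Extend each $\sigma\cup\beta_i$ to a facet $F_i$ of $\Delta$. As $\beta_i$ is maximal and $S$ lies in the vertex set of $\Delta(\sigma,T_\sigma)$, we have $F_i\cap S\subseteq\beta_i$. So we may take $C=F_1\cap\dots\cap F_d$.

\smallskip
Suppose now that $|T_\sigma|>s$ for every good $\sigma$ with $|\sigma|<J$. Start with $\sigma_0=\emptyset$, and for $0\le j<J$ obtain $\sigma_{j+1}$ by adding to $\sigma_j$ a uniformly random element of $T_{\sigma_j}$. All these faces are good by (a). Given the earlier choices, each new vertex lies in a fixed set $C$ with probability at most $|C\cap U|/s$. Hence (b) gives
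\[
1\le\sum_{C\in\mathcal C,\ C\cap S=\emptyset}\Pr(\sigma_J\subseteq C)
\le\sum_{C\in\mathcal C,\ C\cap S=\emptyset}\left(\frac{|C\cap U|}{s}\right)^J,
\]
which contradicts \eqref{eq:sample}.

So some good $\sigma$ has $|\sigma|\le J-1$ and $|T_\sigma|\le s$. The minor $\Gamma=\Delta(\sigma,T_\sigma)$ has at most $2s$ vertices in $U$, and $\reg\Gamma\ge r-|\sigma|\ge r-J+1$.
\end{proof}

\begin{rem}
For $d=2$, Lemma~\ref{lem:empty} follows from Barmak's result that star clusters in flag complexes are contractible \cite{Ba}. The use of minimal induced subcomplexes in (a) is as in \cite[Lemma 5.1]{HW}. The set $S$ plays the role of an $\varepsilon$-net in the sense of \cite{HaWe}. Repeated shrinking by a power was used in \cite{MSWY} to obtain a doubly logarithmic bound for a different problem, on teaching sets.
\end{rem}

We now combine the two propositions.

\begin{thm}\label{thm:general}
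Let $\Delta$ have rank at most $d$, where $d\ge2$, and let $M\ge\sm(\Delta)$ be a positive integer. If $\Delta$ has a circuit cover of size $n$, then
\[
\reg\Delta\le500\,d^{5/2}M\,\lambda\!\left(\frac n{dM}\right).
\]
\end{thm}

\begin{proof}
Let $U$ be the circuit cover. Put
\[
n_0=216\,d^{5/2}M,\qquad y=\frac n{n_0},\qquad x=\frac{n}{dM}=216\,d^{3/2}y .
\]
Suppose first that $y>2$. By Proposition~\ref{prop:count}, there are at most $N=(ex)^{5d^2M}$ intersections of $d$ facets. Take $J=15d^2M$ and $s=\lfloor s_0\rfloor$, where
\[
s_0=3\,d^{3/2}Mx^{2/3}=\tfrac12\,n_0\,y^{2/3}.
\]
Since $s_0>100$, we have $s^2>0.98\,s_0^2>8\,d^3M^2x^{4/3}$. Therefore
\[
N^{1/J}\,\frac{Jn}{e\,s^2}=\frac{(ex)^{1/3}\cdot15\,d^3M^2x}{e\,s^2}<\frac{15}{8\,e^{2/3}}<1 .
\]
Proposition~\ref{prop:shrink} now yields a minor $\Gamma$ with $\reg\Delta\le\reg\Gamma+15d^2M$ that has a circuit cover of size at most $n_0y^{2/3}$. This minor has rank at most $d$, and $\sm(\Gamma)\le M$. So we may repeat the step, with the same $d$ and $M$, until the circuit cover has size at most $2n_0$.

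If $y\le2$, no step is needed. Otherwise, each step multiplies $\log_2y$ by at most $2/3$, so the number of steps is at most
\[
1+\log_{3/2}\log_2y\le1+2\lambda(x)\le3\lambda(x).
\]
By Lemma~\ref{lem:cover}, the last complex has regularity at most $2n_0$. Altogether,
\[
\reg\Delta\le45\,d^2M\lambda(x)+432\,d^{5/2}M\le500\,d^{5/2}M\lambda(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was noted after Lemma~\ref{lem:hochster}. The union of the 2-collage is a circuit cover of $\Delta(\HH)$ of size $n\le dc$. By Lemma~\ref{lem:semi}, Theorem~\ref{thm:general} applies with $M=d\,2^d\mu$. As $n/(dM)\le c/\mu$, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The vertices of a smallest maximal matching form a circuit cover of size $2\mmmatch(G)$. Apply Theorem~\ref{thm:general} with $d=2$ and $M=\indmatch(G)$, as Lemma~\ref{lem:semi} allows, and note that $500\cdot2^{5/2}<3000$.
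\end{proof}

\begin{example}
If $\HH$ consists of $m$ disjoint edges of size $d$, then $\mu=c=m$ and $\reg(R/I)=(d-1)m$. So the constant in Theorem~\ref{thm:main} must grow with $d$.

For $d\ge3$, the invariant $\mu$ cannot be replaced by the induced matching number. The hypergraph with edges $\{x,y_i,z_i\}$, $1\le i\le m$, has induced matching number $1$, a 2-collage of size $m$, and regularity $m+1$ \cite[Section 3]{HW}. Contracting $x$ shows that $\mu\ge m$.
\end{example}

\section{Ideals with linear syzygies}\label{sec:linear}

Theorem~\ref{thm:graph} already gives Theorem~\ref{thm:linear} with larger constants. The stated constants come from applying Proposition~\ref{prop:shrink} directly.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Write $I=I(G)$, where $G$ has $n$ vertices and $\indmatch(G)\le1$. Suppose that $n>128$. By Lemmas \ref{lem:semi} and \ref{lem:count}, the number $Q$ of facets of $\Delta(G)$ satisfies $Q+1\le n^2/2$. So there are at most $\binom{Q+1}2\le n^4/8$ intersections of two facets.

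Take $U=V$, $J=12$ and $s=\lfloor2n^{2/3}\rfloor$. Since $n^{2/3}>25$, we have $s^2\ge3.84\,n^{4/3}$, and so
\[
\frac{n^4}8\left(\frac{12n}{e\,s^2}\right)^{12}\le\frac18\left(\frac{12}{3.84\,e}\right)^{12}<\frac{1.15^{12}}8<1 .
\]
After the vertices that are not faces are discarded, a minor of $\Delta(G)$ is the independence complex of an induced subgraph of $G$. Proposition~\ref{prop:shrink} thus gives an induced subgraph on $n'\le4n^{2/3}$ vertices whose regularity is smaller by at most $11$.

As $n'/64\le(n/64)^{2/3}$, we reach a graph with at most $128$ vertices in at most $1+\log_{3/2}\log_2n$ steps. By \eqref{eq:DHS}, such a graph has regularity at most $6$. For every $n\ge2$ we conclude that
\[
\reg(R/I)\le11\big(1+\log_{3/2}\log_2n\big)+6\le19\log_2\log_2n+17 .
\]

Finally, the virtual cohomological dimension of a Coxeter group is the maximum, over all fields, of the regularity of the Stanley--Reisner ring of its nerve \cite{CKV}. The nerve of a hyperbolic right-angled Coxeter group is flag and has no induced 4-cycle, so it is $\Delta(G)$ for a graph with $\indmatch(G)\le1$. Our bound does not depend on the field, and the second assertion follows.
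\end{proof}

Ideals with linear syzygies also show that some unbounded factor is needed in Theorems \ref{thm:main} and \ref{thm:graph}.

\begin{example}\label{ex:unbounded}
For each $r$ there is a graph $G_r$ with $\indmatch(G_r)=1$ and $\reg(R/I(G_r))\ge r$. This is shown in \cite{CKV}, building on \cite{JS,Os}. (By the universal coefficient theorem, an example in characteristic zero works over every field.) Regularity is additive over components, so the disjoint union of $m$ copies of $G_r$ has $\mu=m$ and regularity at least $rm$. For this union, the ratio $\mmmatch/\mu$ equals $\mmmatch(G_r)$, which does not depend on $m$. Thus the dependence on $\mu$ cannot be better than linear, and $\lambda$ cannot be replaced by a bounded function.
\end{example}

\begin{rem}\label{rem:open}
By Theorem~\ref{thm:linear}, any graph $G_r$ as in Example~\ref{ex:unbounded} has at least $2^{2^{(r-17)/19}}$ vertices. The upper bound on the size of such graphs in \cite{CKV} is of tower type. A construction with $2^{2^{O(r)}}$ vertices would show that Theorem~\ref{thm:graph} is optimal up to the constant. We have not found one, and we leave this question open.
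\end{rem}

\end{document}
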